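\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Mo}{{\mathcal M}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\1}{{\mathbf 1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}
\title[Necessary and sufficient conditions in the pointwise Weyl law]{Necessary and sufficient conditions in the pointwise Weyl law for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_V=-\Delta_g+V$ be a Schr\"odinger operator on a closed manifold of dimension $n\ge2$. Huang and Zhang proved the pointwise Weyl law with error $o(\la^n)$ for $V$ in the Kato class, and with error $O(\la^{n-1})$ for $V\in L^n$. We obtain conditions that are both necessary and sufficient. First, for every Kato potential we find a second term in the pointwise Weyl law. It is an explicit linear transform of $V$, and the error is $O(\la^{n-1})$ if and only if this transform is. Second, for an integrable potential that is bounded below, the error is $O(\la^{n-1})$ if and only if $\int_{B(x,r)}|V|\le Cr^{n-1}$, and it is $o(\la^n)$ if and only if $V$ is in the Kato class. The ball condition is sufficient for any sign of $V$, and it admits weak $L^n$ and Coulomb potentials. We also characterize the intermediate rates, and we carry geometric improvements of the error term over to singular potentials.
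\end{abstract}
\maketitle

We determine in this paper which singular potentials obey the pointwise Weyl law, and with what error. Let $(M,g)$ be a smooth connected closed Riemannian manifold of dimension $n\ge2$, with distance $d_g$ and geodesic balls $B(x,r)$. Put $W_n(r)=r^{2-n}$ for $n\ge3$ and $W_2(r)=\log(2+r^{-1})$. The Kato class $\K(M)$ consists of the real functions $V$ with
\[\lim_{\delta\to0}\sup_{x\in M}\int_{B(x,\delta)}|V(y)|W_n(d_g(x,y))\,dy=0.\]
It is a Banach space with norm $\|V\|_\K=\sup_x\int_M|V(y)|W_n(d_g(x,y))dy$. Writing $V_\pm=\max(\pm V,0)$, our standing hypothesis is that $V$ is real and
\begin{equation}\label{stand}
V\in L^1(M),\qquad V_-\in\K(M).
\end{equation}
Then $H_V=-\Delta_g+V$, defined by its quadratic form, is bounded below and has discrete spectrum $E_1\le E_2\le\cdots$. Let $\{e_k\}$ be a real orthonormal eigenbasis. The $e_k$ are bounded, and they are continuous if $V\in\K(M)$; see \cite{simon}, \cite{sturm}, \cite{hwz}. For $H^0=-\Delta_g$ we denote the eigenvalues by $\la_j^2$ and the eigenfunctions by $e_j^0$, and we put $P^0=\sqrt{H^0}$. With $\omega_n$ the volume of the Euclidean unit ball, let
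\[N_V(\la,x)=\sum_{E_k\le\la^2}|e_k(x)|^2,\qquad R_V(\la,x)=N_V(\la,x)-(2\pi)^{-n}\omega_n\la^n,\]
and let $\|R_V(\la)\|_\infty$ be the norm of $R_V(\la,\cdot)$ in $L^\infty(M)$.

The sharp pointwise Weyl law is the estimate
\begin{equation}\label{sharp}
\|R_V(\la)\|_\infty=O(\la^{n-1}).
\end{equation}
For smooth $V$ it goes back to Avakumovi\'c \cite{ava}, Levitan \cite{lev} and H\"ormander \cite{hspec}. Huang and Sogge \cite{hs} proved its integrated form for all Kato potentials; see also \cite{hwz}. The pointwise form is more sensitive to singularities. For $n=3$, Frank and Sabin \cite{fs} showed that $\|R_V(\la)\|_\infty=o(\la^3)$ for $V\in\K(M)$, that \eqref{sharp} can fail in this class, and that \eqref{sharp} holds if
\begin{equation}\label{fscond}
\sup_{x\in M}\int_M|V(y)|\,d_g(x,y)^{-2}dy<\infty.
\end{equation}
They derived these facts by expressing $R_V$, up to $O(\la^2)$, as an infinite series in $V$. For all $n\ge2$, Huang and Zhang \cite{hz} proved $\|R_V(\la)\|_\infty=o(\la^n)$ for $V\in\K(M)$, and \eqref{sharp} for $V\in L^n(M)$. In \cite{hztori} they showed on flat tori that a singularity $d_g(x,x_0)^{-2+\eta}$, $0<\eta<1$, produces an error of size $\la^{n-\eta}$, which comes from the first Duhamel iterate. Hence $L^n$ is the best Lebesgue space. Still, neither $L^n$ nor \eqref{fscond} contains the Coulomb potential, and these results leave open which potentials satisfy \eqref{sharp}.

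Our answer rests on a two-term formula. With $J_\nu$ and $Y_\nu$ the Bessel functions of the first and second kind, define
\begin{equation}\label{defK}
K_\la(r)=\frac{\la^n}{8\pi(n-1)(2\pi r)^{n-2}}\Bigl(J_{\frac n2-1}Y_{\frac n2-1}+J_{\frac n2}Y_{\frac n2}\Bigr)(\la r),
\end{equation}
\[L_\la V(x)=\int_MK_\la(d_g(x,y))V(y)\,dy.\]
For example, $K_\la(r)=(2\la r\cos2\la r-\sin2\la r)/(32\pi^3r^4)$ when $n=3$. In physics $K_\la$ is the Lindhard, or Ruderman--Kittel, response function of the free electron gas, and its closed form in general dimension is due to Aristov \cite{ari}. To measure the size of $V$ at frequency $\la\ge1$, we put
\[G_\la=(H^0+\la^2)^{-1},\qquad \beta(\la)=\|G_\la V\|_\infty,\qquad\kappa(\la)=\bigl\|G_\la|V|\bigr\|_\infty.\]
Then $\beta\le\kappa$, and $V\in\K(M)$ exactly when $\kappa(\la)\to0$ as $\la\to\infty$.

\begin{theorem}\label{thm1}
Let $n\ge2$ and $V\in\K(M)$. Then for $\la\ge1$
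\[\sup_{x\in M}|R_V(\la,x)-L_\la V(x)|\le C_V\la^n\bigl(\la^{-1}+\la^{-1/2}\beta(\la)^{1/2}+\beta(\la)\kappa(\la)^{1/3}\bigr).\]
\end{theorem}

In particular, for every $\theta>0$ there is a constant $C_{\theta,V}$ such that
\begin{equation}\label{theta}
\sup_{x\in M}|R_V(\la,x)-L_\la V(x)|\le\theta\beta(\la)\la^n+C_{\theta,V}\la^{n-1},\qquad\la\ge1.
\end{equation}
The quantity $\beta$, unlike $\kappa$, sees the cancellation in $V$, and we will show that it is controlled by an average of $\tau^{-n}\|L_\tau V\|_\infty$. This leads to the characterization. Call $\gamma:[1,\infty)\to(0,\infty)$ a \emph{rate} if $\gamma(\la)$ decreases to $0$ and $\la\gamma(\la)$ is nondecreasing. The main examples are $\la^{-\eta}$, $0<\eta\le1$.

\begin{theorem}\label{thm2}
Let $n\ge2$ and let $V$ satisfy \eqref{stand}.
\begin{enumerate}
\item[(i)] $\|R_V(\la)\|_\infty=o(\la^n)$ if and only if $V\in\K(M)$.
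\item[(ii)] Let $\gamma$ be a rate. Then $\|R_V(\la)\|_\infty=O(\la^n\gamma(\la))$ if and only if $V\in\K(M)$ and $\|L_\la V\|_\infty=O(\la^n\gamma(\la))$. In this case $\beta(\la)=O(\gamma(\la))$.
\end{enumerate}
\end{theorem}

The ``if'' part of (i) is \cite[Theorem 1]{hz}. By (ii) with $\gamma=\la^{-1}$, the Kato potentials that satisfy \eqref{sharp} form a vector space, defined by the condition $\|L_\la V\|_\infty=O(\la^{n-1})$. When $V$ is bounded on one side, the criterion becomes a growth condition. Let $\Mo_\eta$ be the Morrey class of real $V$ with
\[\sup_{x\in M,\ r>0}r^{-(n-2+\eta)}\int_{B(x,r)}|V(y)|\,dy<\infty.\]

\begin{theorem}\label{thm3}
Let $n\ge2$ and $0<\eta\le1$. Every $V\in\Mo_\eta$ lies in $\K(M)$ and satisfies
\begin{equation}\label{eta}
\|R_V(\la)\|_\infty=O(\la^{n-\eta}).
\end{equation}
Conversely, let $V$ satisfy \eqref{stand}, and suppose that $V_+$ or $V_-$ is in $\Mo_\eta$, as happens when $V$ is bounded above or below. Then \eqref{eta} implies $V\in\Mo_\eta$.
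\end{theorem}

Thus \eqref{sharp} holds whenever $\int_{B(x,r)}|V|\le Cr^{n-1}$, and no other nonnegative integrable potential satisfies it. The class $\Mo_1$ contains $L^n(M)$, the weak space $L^{n,\infty}(M)$ and, for $n=3$, the class \eqref{fscond}. It also contains $d_g(x,\Sigma)^{-1}$ for every closed submanifold $\Sigma$ of codimension at least two, which is the singularity of the many-body Coulomb interaction.

On special manifolds $R_0$ is smaller than $\la^{n-1}$, and it was suggested in \cite{hz} that $R_V$ should then improve too. The next theorem confirms this.

\begin{theorem}\label{thm4}
Let $n\ge2$ and $0\ne V\in\K(M)$. Then for $\la\ge1$ and $x\in M$
\begin{equation}\label{compare}
|R_V(\la,x)|\le C_V\Bigl(\sup_{0\le\tau\le2\la}|R_0(\tau,x)|+\la^n\beta(\la)\log\bigl(2+\beta(\la)^{-1}\bigr)\Bigr).
\end{equation}
Moreover, if $V\in L^n(M)$ and $R_0(\la,x)=o(\la^{n-1})$ at a point $x$, then $R_V(\la,x)=o(\la^{n-1})$.
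\end{theorem}

For instance, B\'erard's bound $O(\la^{n-1}/\log\la)$ in nonpositive curvature \cite{berard} persists for $V\in L^p(M)$, $n<p<\infty$, since then $\beta(\la)\ls\la^{-2+n/p}$. The last assertion applies when the directions of the geodesic loops at $x$ have measure zero \cite{saf}, \cite{sz}.

Theorem \ref{thm1} also solves the problem, raised in \cite{hztori}, of extending the result on tori to all manifolds. For $n=3$ this case was treated in \cite{fs}.

\begin{corr}\label{power}
Let $0<\eta<1$, $Z\in\R$, and $V=Z\,d_g(\cdot,x_0)^{-2+\eta}+V_0$ with $V_0\in\Mo_1$. Then \eqref{eta} holds, and
\[\lim_{\la\to\infty}\frac{R_V(\la,x_0)}{\la^{n-\eta}}=-\frac{Z\sqrt\pi\,\Gamma(\frac\eta2)\Gamma(\frac{n+\eta}2-1)}{2(4\pi)^{n/2}\,\Gamma(\frac{\eta+1}2)\Gamma(\frac n2)\Gamma(\frac{n-\eta}2+1)}.\]
\end{corr}

For potentials that change sign, the oscillatory condition in Theorem \ref{thm2} cannot be replaced by a condition on $|V|$, or by the necessary condition $\beta(\la)=O(\la^{-1})$, although by \eqref{compare} the latter gives \eqref{sharp} up to a factor $\log\la$. This is shown by parts (a) and (b) below. Part (c) shows that $o(\la^n)$ admits no improvement at all in the Kato class, as was anticipated for iterated logarithms in \cite{hztori}.

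\begin{proposition}\label{ex}
On every $(M,g)$ the following hold.
\begin{enumerate}
\item[(a)] For each $0\le U\in\K(M)$ there is a $V$ with $|V|=U$ that satisfies \eqref{sharp}.
\item[(b)] There is a $V\in\K(M)$ with $\beta(\la)=O(\la^{-1})$ for which \eqref{sharp} fails.
\item[(c)] For each rate $\gamma$ there is a $0\le V\in\K(M)$ with $\|R_V(\la)\|_\infty\ne O(\la^n\gamma(\la))$.
\end{enumerate}
\end{proposition}

We do not construct a correction to all orders in $V$, with error $O(\la^{n-1})$ for every Kato potential, as \cite{fs} does for $n=3$. The characterization needs only the linear term.

The proof compares the bounded operators $\la^2(H_V+\la^2)^{-1}$ and $\la^2(H^0+\la^2)^{-1}$. An integration by parts shows that they differ by $O(\beta)$, and the Helffer--Sj\"ostrand formula then gives \eqref{compare}. (For an earlier use of the comparison of spectral projections of nearby operators, see \cite[Section 4]{ps}.) To show that the nonlinear terms are smaller than $\beta\la^n$, we use that the perturbation acts on a spherical wave issuing from $x$. Such a wave spreads evenly in all directions, whereas a Kato potential has mass $O(r^{n-2})$ on balls of radius $r$, so most of the wave misses the potential. No spectral cluster estimates for $H_V$ are needed.

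Section 1 reduces Theorem \ref{thm1} to three lemmas, which are proved in Sections 2 and 3. Theorems \ref{thm2} and \ref{thm3} are proved in Section 4, Theorem \ref{thm4} in Section 5, and Corollary \ref{power} and Proposition \ref{ex} in Section 6. The Appendix contains two computations for the free Laplacian. We write $X\ls Y$ for $X\le CY$, and $X\approx Y$ for $X\ls Y\ls X$. The constants may depend on $M$ and $V$, but not on $\la$, $\eps$, $z$ or the points of $M$. We abbreviate $d=d_g(x,y)$, and $\|\cdot\|$ is the norm of $L^2(M)$.

\section{Proof of Theorem \ref{thm1}}

Let $\alpha=\frac n2-1$. The Euclidean heat kernel and the Euclidean kernel of $(-\Delta-\zeta^2)^{-1}$, $\im\zeta\ge0$, are
\[p_t(r)=(4\pi t)^{-n/2}e^{-r^2/4t},\qquad\Phi_\zeta(r)=\frac i4\Bigl(\frac\zeta{2\pi r}\Bigr)^\alpha H^{(1)}_\alpha(\zeta r).\]
We use the following known bounds.

\begin{lemma}[Heat kernel bounds, \cite{chavel}, \cite{ly}, \cite{sturm}]\label{heat}
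The kernel of $e^{-tH^0}$ is positive, and it is bounded together with its gradient for $t\ge1$. For some $c>0$ and $0<t\le1$,
\[|e^{-tH^0}(x,y)-p_t(d)|+t|\nabla_xe^{-tH^0}(x,y)|\ls t^{\frac{1-n}2}e^{-cd^2/t}.\]
If $V$ satisfies \eqref{stand} and $U=-V_-$, then for $0<t\le1$
\begin{equation}\label{gauss}
0\le e^{-tH_V}(x,y)\le e^{-tH_U}(x,y)\ls t^{-n/2}e^{-cd^2/t}.
\end{equation}
In particular $N_V(\la,x)\ls\la^n$ for $\la\ge1$.
\end{lemma}

We have $\la^2G_\la1=1$. Integrating the free heat kernel against $t^{j-1}e^{-t\la^2}$ gives, for $\la\ge1$ and all $N$,
\begin{gather}
0<G_\la(x,y)\ls\la^{n-2}W_n(\la d)(1+\la d)^{-N},\qquad G_1(x,y)\approx W_n(d),\label{Gup}\\
G_\la(x,y)\gs\la^{n-2}\ \text{ if }d\le\la^{-1},\qquad G_\la(x,y)\gs W_n(d)\ \text{ if }d\le\la^{-2},\label{Glow}\\
\|\nabla G_\la\|_{L^\infty\to L^\infty}+\|G_\la\dv\|_{L^\infty\to L^\infty}\ls\la^{-1},\label{Ggrad}\\
(\la^2G_\la)^j(x,y)\ls\la^n(1+\la d)^{-N}\quad\text{if }j>n/2,\label{Gpow}\\
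|G_\la(x,y)-\Phi_{i\la}(d)|\ls\la^{-1}W_n(d).\label{Gflat}
\end{gather}
The equivalence of $V\in\K(M)$ with $\kappa(\la)\to0$ follows from \eqref{Gup} and \eqref{Glow}.

Now fix $0\ne V\in\K(M)$ and $x\in M$. Both $R_V(\la,x)$ and $L_\la V(x)$ are $O(\la^n)$, the latter by Lemma \ref{bessel} below. So we may assume that $\la$ is large, and in particular that $\kappa=\kappa(\la)\le\frac12$. Write $\beta=\beta(\la)$, $G=G_\la$ and
\[A=\la^2(H_V+\la^2)^{-1},\quad A_0=\la^2G,\quad D=A-A_0,\quad D_1=-GVA_0,\quad D_2=D-D_1.\]
Let $m=n+2$, and define three real vectors in $L^2(M)$ by
\begin{gather*}
u=\la^{-n/2}A^m(x,\cdot),\qquad u_0=\la^{-n/2}A_0^m(x,\cdot),\\
u_1=\la^{-n/2}\sum_{j=0}^{m-1}(A_0^jD_1A_0^{m-1-j})(x,\cdot).
\end{gather*}
For an integral operator $S$, put $q_S(y)=\int_M|S(y,y')|dy'$.

\begin{lemma}\label{res}
We have $0\le A\le2$. The operators $D,D_1,D_2$ have real symmetric kernels, and
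\begin{equation}\label{qq}
q_{D_1}\ls\beta,\qquad q_D\ls\min(\beta,G|V|),\qquad q_{D_2}\ls\beta\,G|V|.
\end{equation}
In particular, their norms on $L^2$ and on $L^\infty$ are $O(\beta)$, $O(\beta)$ and $O(\beta\kappa)$ respectively. Moreover,
\begin{equation}\label{uu}
\|u_0\|\ls1,\qquad\|u_1\|+\|u-u_0\|\ls\beta,\qquad\|u-u_0-u_1\|\ls\beta\kappa.
\end{equation}
\end{lemma}

Fix a real $\chi\in C_0^\infty((-1,3))$ equal to $1$ on $[0,2]$, and let $F_*(s)=s^{-2m}\chi(s)\1_{[1/2,\infty)}(s)$. Since $\la^2/(E+\la^2)\ge\frac12$ exactly when $E\le\la^2$,
\begin{equation}\label{NF}
N_V(\la,x)=\la^n\langle F_*(A)u,u\rangle,\qquad N_0(\la,x)=\la^n\langle F_*(A_0)u_0,u_0\rangle.
\end{equation}

We smooth $F_*$ at a scale $0<\eps\le\frac14$. Fix $\delta_0>0$ with $4\delta_0$ less than the injectivity radius, and an even real $\rho\in C_0^\infty((-3\delta_0,3\delta_0))$ equal to $1$ on $[-2\delta_0,2\delta_0]$. As in \cite{hz}, let
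\[h(\tau)=\frac1\pi\int\rho(3\eps\la t)\frac{\sin\la t}t\cos t\tau\,dt.\]
This is an even Schwartz function, and for $0\le\tau\ne\la$ and all $j,N$,
\begin{equation}\label{hbd}
|\partial_\tau^j(h-\1_{[-\la,\la]})(\tau)|\ls(\eps\la)^{-j}\bigl(1+|\tau-\la|/(\eps\la)\bigr)^{-N}.
\end{equation}
Put $\tilde h(s)=h(\la\sqrt{1/s-1})$ for $0<s\le1$. Since $h$ is even, $\tilde h$ is smooth up to $s=1$, where every derivative of $\tilde h-1$ is $O(\eps^N)$. Extend $\tilde h$ to $s>1$ by its Taylor polynomial of degree five at $1$. Define $F_\eps(s)=s^{-2m}\chi(s)\tilde h(s)$ for $s>0$ and $F_\eps(s)=0$ for $s\le0$. Then $F_\eps\in C_0^5(\R)$. With
\[z_0=\tfrac12+i\eps,\qquad\ell(s)=|s-z_0|,\]
it follows from \eqref{hbd} that for $0\le j\le5$
\begin{equation}\label{Fbd}
|F_\eps^{(j)}|\ls\ell^{-j},\qquad|(F_\eps-F_*)^{(j)}|\ls\eps^2\ell^{-j-2},
\end{equation}
where $s=\frac12$ is excluded from the second bound if $j\ge1$.

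We now recall the Helffer--Sj\"ostrand formula \cite[Section 2.2]{davies}. Write $z=s+i\sigma$, take $\chi_0\in C_0^\infty((-1,1))$ equal to $1$ near $0$, and set
\[\tilde F(z)=\chi_0\Bigl(\frac\sigma{\ell(s)}\Bigr)\sum_{j=0}^4F_\eps^{(j)}(s)\frac{(i\sigma)^j}{j!},\qquad d\mu(z)=\frac1\pi\bar\partial\tilde F(z)\,ds\,d\sigma.\]
Then $F_\eps(S)=\int(S-z)^{-1}d\mu(z)$ for every self-adjoint $S$. By \eqref{Fbd} we have $|\bar\partial\tilde F|\ls\sigma^4\ell^{-5}\1_{\{|\sigma|\le\ell\}}$, and therefore
\begin{equation}\label{mu}
\int|\sigma|^{-j}d|\mu|\ls\int_0^3\ell(s)^{-j}ds\ls\begin{cases}1,&j=0,\\ \log(1/\eps),&j=1,\\ \eps^{1-j},&j=2,3,4.\end{cases}
\end{equation}
Let $\Omega=\{z\notin\R:|z-\frac12|\le\frac14\}$. On the support of $\mu$ we have $|z-\frac12|\le2\ell$, so
\begin{equation}\label{muout}
\int_{\mathbb C\setminus\Omega}|\sigma|^{-4}d|\mu|\ls1.
\end{equation}
Finally, put
\[f_z=(A_0-z)^{-1}u_0,\qquad\eps_0=\la^{-n}\sup_{0\le\tau\le2\la}|R_0(\tau,x)|,\]
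\begin{equation}\label{defLa}
\Lambda_\eps=2\langle F_\eps(A_0)u_0,u_1\rangle-\int\langle D_1f_z,f_{\bar z}\rangle\,d\mu(z).
\end{equation}
Note that $f_{\bar z}=\overline{f_z}$, that $\eps_0\ls\la^{-1}$ by the classical Weyl law, and that $\Lambda_\eps$ is linear in $V$. The other two key lemmas are as follows.

\begin{lemma}\label{wave}
For $z\in\Omega$ we have
\begin{align}
\|f_z\|^2&\ls|\sigma|^{-1}+\eps_0|\sigma|^{-2},\label{w1}\\
\|Df_z\|^2&\ls\beta^{3/2}+\beta^2\la^{-2}|\sigma|^{-3},\label{w2}\\
|\langle D_2f_z,f_{\bar z}\rangle|&\ls\beta\kappa^{1/2}+\beta\kappa\la^{-2}|\sigma|^{-3}.\label{w3}
\end{align}
\end{lemma}

\begin{lemma}\label{lin}
If $\la^{-1}\le\eps\le\frac14$, then $|\Lambda_\eps-\la^{-n}L_\la V(x)|\le C\eps\|V\|_\K$, with $C$ independent of $V$.
\end{lemma}

We assume the three lemmas and prove the theorem.

\medskip\noindent\textbf{1. The smoothing error.}
By \eqref{Fbd}, $|F_\eps(s)-F_*(s)|\ls\eps^2|s-z_0|^{-2}$. Also
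\[(A-z_0)^{-1}u=f_{z_0}+(A-z_0)^{-1}(u-u_0-Df_{z_0}),\]
and $(A-z_0)^{-1}$ has norm at most $\eps^{-1}$. Hence
\[|\langle(F_\eps-F_*)(A)u,u\rangle|+|\langle(F_\eps-F_*)(A_0)u_0,u_0\rangle|\ls\eps^2\|f_{z_0}\|^2+\|Df_{z_0}\|^2+\beta^2.\]

\noindent\textbf{2. Expansion to first order.}
By \eqref{uu},
\[\langle F_\eps(A)u,u\rangle=\langle F_\eps(A)u_0,u_0\rangle+2\langle F_\eps(A)u_0,u_1\rangle+O(\beta\kappa).\]
The resolvent identity gives $(F_\eps(A)-F_\eps(A_0))u_0=-\int(A-z)^{-1}Df_z\,d\mu$. Since $\|u_1\|\ls\beta$, it follows that
\[|\langle(F_\eps(A)-F_\eps(A_0))u_0,u_1\rangle|\ls\int|\sigma|^{-1}\bigl(\beta^2+\|Df_z\|^2\bigr)d|\mu|.\]
A second use of the resolvent identity gives
\[\langle(F_\eps(A)-F_\eps(A_0))u_0,u_0\rangle=\int\Bigl(-\langle(D_1+D_2)f_z,f_{\bar z}\rangle+\langle(A-z)^{-1}Df_z,Df_{\bar z}\rangle\Bigr)d\mu.\]
Outside $\Omega$ we use $\|f_z\|\ls|\sigma|^{-1}$ and \eqref{muout}, so the error terms contribute $O(\beta\kappa)$ there. Together with \eqref{NF} and Step 1, we obtain for every $0<\eps\le\frac14$
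\begin{multline}\label{master}
\bigl|\la^{-n}R_V(\la,x)-\Lambda_\eps\bigr|\ls\eps_0+\beta\kappa+\beta^2\log(1/\eps)+\eps^2\|f_{z_0}\|^2+\|Df_{z_0}\|^2\\
+\int_\Omega\Bigl(|\langle D_2f_z,f_{\bar z}\rangle|+|\sigma|^{-1}\|Df_z\|^2\Bigr)d|\mu|.
\end{multline}

\noindent\textbf{3. The choice of $\eps$.}
Take $\eps=\la^{-1}+(\beta/\la)^{1/2}+\beta\kappa^{1/3}$, which is at most $\frac14$ for large $\la$. By Lemma \ref{wave} and \eqref{mu}, the right side of \eqref{master} is
\[\ls\eps+\beta^{3/2}\log(1/\eps)+\beta^2\la^{-2}\eps^{-3}+\beta\kappa^{1/2}+\beta\kappa(\la\eps)^{-2}.\]
Each term is $O(\eps)$, because $\beta^{4/3}\le\beta\kappa^{1/3}\le\eps$, $\beta^2\la^{-2}\le\eps^4$ and $\la\eps\ge1$. Lemma \ref{lin} now yields Theorem \ref{thm1}.\qed

\section{Proof of Lemma \ref{res} and Lemma \ref{wave}}

\begin{proof}[Proof of Lemma \ref{res}]
Schur's test with the weight $|V|^{1/2}$ shows that $|V|^{1/2}G|V|^{1/2}$ has norm at most $\kappa$ on $L^2$. So $|V|\le\frac12(H^0+\la^2)$ as forms, and $0\le A\le2$.

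The operator $f\mapsto G(Vf)$ has norm at most $\frac12$ on $L^\infty$, and by the Kato condition it maps $L^\infty$ into $C(M)$. For $f\in L^\infty$, the Neumann series gives a continuous solution of $v=A_0f-G(Vv)$. The form bound implies $Vv\in H^{-1}$, so $v\in H^1$ and $(H_V+\la^2)v=\la^2f$, that is, $v=Af$. Thus $A$ is an integral operator of norm at most $2$ on $L^\infty$, and
\begin{equation}\label{DD}
D=-GVA,\qquad D_2=-GVD.
\end{equation}
The kernels are real and symmetric because $A$, $A_0$ and $D_1=-\la^2GVG$ are real and self-adjoint.

The main point is the bound for $D_1$. Let $w=G_\la V$, so that $\|w\|_\infty=\beta$. Let $f$ be smooth with $|f|\le1$, and let $v=A_0f$. In the sense of distributions,
\[Vv=(H^0+\la^2)(wv)+2\dv(w\nabla v)-w\Delta_gv,\]
and so
\[-D_1f=wv+2G\dv(w\nabla v)-G(w\Delta_gv).\]
We have $|v|\le1$ and $|\Delta_gv|=\la^2|v-f|\le2\la^2$, and $|\nabla v|\ls\la$ by \eqref{Ggrad}. Using \eqref{Ggrad} again, we get $|D_1f|\ls\beta$, and hence $q_{D_1}\ls\beta$. Since $D=D_1-GVD$ and $\kappa\le\frac12$, also $q_D\ls\beta$. Then \eqref{DD} gives $q_D\le2G|V|$ and $q_{D_2}\ls\beta G|V|$. This proves \eqref{qq}, and the $L^2$ bounds follow by Schur's test.

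For $j>n/4$, the bounds $N_V(\tau,y),N_0(\tau,y)\ls\tau^n$ and a dyadic decomposition of the spectrum show that $A^j$ and $A_0^j$ map $L^2$ to $C(M)$ with norm $O(\la^{n/2})$. Now
\[A^m-A_0^m-\sum_{j+l=m-1}A_0^jD_1A_0^l=\sum_{j+l=m-1}A_0^jD_2A_0^l+\sum_{i+j+l=m-2}A^iDA_0^jDA_0^l.\]
Every product here contains a power of $A$ or $A_0$ with exponent greater than $n/4$. We estimate that factor from $L^2$ to $C(M)$, the factors to its right on $L^2$, and those to its left on $C(M)$. This gives \eqref{uu}.
\end{proof}

For Lemma \ref{wave} we use the short-time part of the free resolvent, as in Bourgain, Shao, Sogge and Yao \cite{bssy}. For $\im\zeta\ge0$ and real $a$ let
\[T_\zeta(a)=\int_0^\infty\rho(t)e^{it\zeta}\,\frac{\sin ta}a\,dt,\]
and let $T_\zeta(x,y)$ be the kernel of $T_\zeta(P^0)$. Integrating by parts twice,
\begin{equation}\label{Tid}
(a^2-\zeta^2)T_\zeta(a)=1+\psi_\zeta(a),\qquad\psi_\zeta(a)=\int_0^\infty e^{it\zeta}\Bigl(2\rho'\cos ta+\rho''\frac{\sin ta}a\Bigr)dt,
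\end{equation}
and clearly $|\psi_\zeta(a)|\ls e^{-\delta_0\im\zeta}$. Put $\Psi(s)=W_n(s)$ for $s\le1$ and $\Psi(s)=s^{-(n-1)/2}$ for $s>1$. The following lemma is proved in the Appendix.

\begin{lemma}\label{had}
If $|\zeta|\ge1$ and $\re\zeta,\im\zeta\ge0$, then
\begin{equation}\label{T1}
|T_\zeta(x,y)|\ls|\zeta|^{n-2}\Psi(|\zeta|d).
\end{equation}
For all $\tau>0$,
\begin{align}
\tau\bigl|\im\bigl(T_\tau(x,y)^2-\Phi_\tau(d)^2\bigr)\bigr|&\ls(1+\tau)^{n-2}W_n(d),\label{T2}\\
\tau\bigl|\im\bigl(\Phi_\tau(d)^2\bigr)\bigr|&\ls(1+\tau)^{n-1}W_n(d).\label{T3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{wave}]
The spectral measure of $A_0$ in the vector $u_0$ is
\[\la^{-n}\sum_ja_j^{2m}|e_j^0(x)|^2\delta_{a_j},\qquad a_j=\frac{\la^2}{\la^2+\la_j^2}.\]
Its total mass is $O(1)$. By the definition of $\eps_0$, it gives mass $O(|I|+\eps_0)$ to each interval $I\subset[\frac15,\frac45]$. Integrating $|a-z|^{-2}$ over dyadic intervals around $\re z$ proves \eqref{w1}.

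By conjugation we may assume $\sigma<0$. Let $\zeta=\la\sqrt{1/z-1}$, with the principal root. For $z\in\Omega$ we have $\re\zeta\approx\la$ and $\im\zeta\approx\la|\sigma|$, and
\[\frac{a_j^m}{a_j-z}=-\frac{\la^2a_j^{m-1}}{z(\la_j^2-\zeta^2)}.\]
So \eqref{Tid} gives $f_z=f'+f''$, where
\[f'=-z^{-1}\la^{2-n/2}\bigl(A_0^{m-1}T_\zeta(P^0)\bigr)(\cdot,x),\qquad f''=-\psi_\zeta(P^0)f_z.\]
By \eqref{Gpow} and \eqref{T1},
\[|f'(y)|^2\ls\la^n(1+\la d)^{1-n}.\]
By \eqref{w1} and $\eps_0\ls\la^{-1}$,
\[\|f''\|^2\ls e^{-c\la|\sigma|}\bigl(|\sigma|^{-1}+\la^{-1}|\sigma|^{-2}\bigr)\ls\la^{-2}|\sigma|^{-3}.\]

We claim that for $0<b\le1$
\begin{equation}\label{weight}
\int_M\min(b,G|V|)\,|f_z|^2dy\ls b^{1/2}+b\la^{-2}|\sigma|^{-3}.
\end{equation}
The last term accounts for $f''$. For $f'$, the region $\la d\le b^{-1/2}$ contributes $O(b\cdot b^{-1/2})$. Outside that region,
\[|f'(y)|^2\ls b^{1/2}\la^2d^{2-n}\ls b^{1/2}\la^2G_1(x,y).\]
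Since $G_1$ and $G$ commute, the contribution there is
\[\ls b^{1/2}\bigl(\la^2G\,G_1|V|\bigr)(x)\le b^{1/2}\kappa(1).\]
This proves \eqref{weight}. Finally, the Cauchy--Schwarz inequality and the symmetry of the kernels give
\[\|Df_z\|^2\le\|q_D\|_\infty\int q_D|f_z|^2,\qquad|\langle D_2f_z,f_{\bar z}\rangle|\le\int q_{D_2}|f_z|^2.\]
So \eqref{w2} and \eqref{w3} follow from \eqref{qq} and \eqref{weight}, with $b=\beta$ and $b=\kappa$ respectively.
\end{proof}

\section{Proof of Lemma \ref{lin}}

We need the following properties of $K_\la$, also proved in the Appendix.

\begin{lemma}\label{bessel}
We have $K_\la(r)=\la^{2n-2}K_1(\la r)$, where $|K_1(s)|\ls W_n(s)$ for $s\le1$ and
\begin{equation}\label{Kasy}
K_1(s)=-\frac{\cos(2s-\frac{n-1}2\pi)}{2(2\pi s)^n}+O(s^{-n-1}),\qquad s\ge1.
\end{equation}
For $\la,r,t>0$, and with a constant $C_n>0$,
\begin{gather}
K_\la(r)=-\frac2\pi\int_0^\la\im\bigl(\Phi_\tau(r)^2\bigr)\tau\,d\tau,\label{Kint}\\
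\int_0^\infty2\tau e^{-t\tau^2}K_\tau(r)\,d\tau=-(4\pi t)^{-n/2}\int_0^1p_{t\theta(1-\theta)}(r)\,d\theta,\label{Kheat}\\
\Phi_{2i\la}(r)=-C_n\int_0^\infty K_\tau(r)\frac{\la\tau\,d\tau}{(\la^2+\tau^2)^{(n+3)/2}}.\label{Kinv}
\end{gather}
\end{lemma}

For fixed $\la$ and $\eps$, both $\Lambda_\eps$ and $L_\la V(x)$ are bounded linear functionals of $V\in\K(M)$; no smallness of $\kappa$ is needed to define them. Smooth functions are dense in $\K(M)$. Indeed, the truncations $V\1_{\{|V|\le N\}}$ converge to $V$ in $\K(M)$, and $\|\cdot\|_\K\ls\|\cdot\|_{L^n}$. So we may assume that $V$ is smooth. The matrix $V_{jl}=\int Ve_j^0e_l^0$ then satisfies
\[|V_{jl}|\le C_N\Bigl(\frac{1+\min(\la_j,\la_l)}{1+\max(\la_j,\la_l)}\Bigr)^N\]
for all $N$, which makes the double sums below absolutely convergent. Difference quotients are understood as derivatives when the two arguments coincide.

The matrix of $D_1$ is $-\la^{-2}a_ja_lV_{jl}$. Expanding \eqref{defLa} in the basis $\{e_j^0\}$, we find that $\la^n\Lambda_\eps$ is the sum over $j,l$ of $-\la^{-2}a_ja_lV_{jl}e_j^0(x)e_l^0(x)$ times
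\begin{multline*}
\frac{a_j^m-a_l^m}{a_j-a_l}\bigl(a_j^mF_\eps(a_j)+a_l^mF_\eps(a_l)\bigr)+a_j^ma_l^m\frac{F_\eps(a_j)-F_\eps(a_l)}{a_j-a_l}\\
=\frac{a_j^{2m}F_\eps(a_j)-a_l^{2m}F_\eps(a_l)}{a_j-a_l}=\frac{h(\la_j)-h(\la_l)}{a_j-a_l}.
\end{multline*}
Since $a_j-a_l=-\la^{-2}a_ja_l(\la_j^2-\la_l^2)$, this gives
\begin{equation}\label{duh}
\la^n\Lambda_\eps=\sum_{j,l}\frac{h(\la_j)-h(\la_l)}{\la_j^2-\la_l^2}V_{jl}\,e_j^0(x)e_l^0(x),
\end{equation}
which is the first Duhamel iterate of \cite{hztori}.

To evaluate it, we claim that for $a,b\ge0$
\begin{equation}\label{dd}
\frac{h(a)-h(b)}{a^2-b^2}=-\frac2\pi\int_0^\infty h(\tau)\im\bigl(T_\tau(a)T_\tau(b)\bigr)\tau\,d\tau.
\end{equation}
Indeed, $T_\tau(a)T_\tau(b)=\int_0^\infty e^{it\tau}c(t)dt$, where $c$ is real and compactly supported, and for $0\le t\le2\delta_0$
\[c(t)=\int_0^t\frac{\sin(t-s)a}a\,\frac{\sin sb}b\,ds=-\frac1{a^2-b^2}\Bigl(\frac{\sin ta}a-\frac{\sin tb}b\Bigr).\]
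The right side of \eqref{dd} equals $-\int_0^\infty\omega(t)c(t)dt$, where $\omega(t)=\frac2\pi\int_0^\infty\tau h(\tau)\sin t\tau\,d\tau$. Because $\eps\la\ge1$, $\omega$ vanishes for $t\ge\delta_0$. By Fourier inversion, $\int_0^\infty\omega(t)\sin ta\,dt=ah(a)$, and \eqref{dd} follows.

The function $T_\tau(a)$ is bounded, and $\im T_\tau(a)=\frac12\int_\R\rho(t)\sin t\tau\,\frac{\sin ta}a\,dt$ is a Schwartz function of $a$ whose seminorms grow polynomially in $\tau$. So we may insert \eqref{dd} in \eqref{duh} and sum under the integral:
\[\la^n\Lambda_\eps=-\frac2\pi\int_0^\infty h(\tau)\int_M\im\bigl(T_\tau(x,y)^2\bigr)V(y)\,dy\ \tau\,d\tau.\]
By \eqref{Kint}, this becomes $L_\la V(x)$ if we replace $T_\tau(x,y)$ by $\Phi_\tau(d)$ and then $h$ by $\1_{[0,\la]}$. By \eqref{T2}, \eqref{T3} and \eqref{hbd}, the total error is at most
\[C\|V\|_\K\int_0^\infty\Bigl(|h|(1+\tau)^{n-2}+|h-\1_{[0,\la]}|(1+\tau)^{n-1}\Bigr)d\tau\le C'\|V\|_\K(\la^{n-1}+\eps\la^n).\]
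This proves Lemma \ref{lin}.\qed

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}

\noindent\textbf{1. Proof of Theorem \ref{thm2}(i).}
By Lemma \ref{bessel}, $|K_\la(d)|\ls\la^nW_n(d)(1+\la d)^{-2}$ for $\la\ge1$. So if $V\in\K(M)$, then $\|L_\la V\|_\infty=o(\la^n)$, and Theorem \ref{thm1} gives $\|R_V(\la)\|_\infty=o(\la^n)$.

The converse is in the spirit of the semigroup characterization of the Kato class by Aizenman and Simon \cite{as}. Suppose $\|R_V(\la)\|_\infty=o(\la^n)$. The same bound holds for $U=-V_-\in\K(M)$. Let $k_V\le k_U$ be the heat kernels at time $t$. Summation by parts gives
\[\|k_V(x,\cdot)\|^2=\sum_ke^{-2tE_k}|e_k(x)|^2=(8\pi t)^{-n/2}+o(t^{-n/2})\]
in $L^\infty(M)$ as $t\to0$, and likewise for $k_U$. Since $(k_U-k_V)^2\le k_U^2-k_V^2$, we get $\|(k_U-k_V)(x,\cdot)\|=o(t^{-n/4})$. We apply the Cauchy--Schwarz inequality on $B(x,N\sqrt t)$ and \eqref{gauss} outside this ball. Letting $t\to0$ and then $N\to\infty$, we find
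\[\lim_{t\to0}\|e^{-tH_U}1-e^{-tH_V}1\|_\infty=0.\]
Both semigroups have norm $O(e^{Ct})$ on $L^\infty$, so we may integrate against $\la^2e^{-t\la^2}dt$. Lemma \ref{res}, applied to $U$, shows that $\la^2(H_U+\la^2)^{-1}1\to1$ in $L^\infty$. Hence
\[\phi_\la:=\la^2(H_V+\la^2)^{-1}1\to1\quad\text{in }L^\infty(M)\text{ as }\la\to\infty.\]
Smooth functions lie in the form domain of $H_V$, so $(H^0+\la^2)(1-\phi_\la)=V\phi_\la$ as distributions. Therefore
\[G_\la(V_+\phi_\la)=1-\phi_\la+G_\la(V_-\phi_\la)\to0\quad\text{in }L^\infty(M).\]
For large $\la$ we have $\phi_\la\ge\frac12$, so $G_\la V_+\to0$ in $L^\infty$. Since $G_\la V_+$ is lower semicontinuous, its essential supremum is its supremum. By \eqref{Glow}, $V_+\in\K(M)$.\qed

\medskip\noindent\textbf{2. Proof of Theorem \ref{thm2}(ii).}
By (i) we may assume $V\in\K(M)$. Put
\[b_L(\la)=\la^{-n}\|L_\la V\|_\infty,\qquad b_R(\la)=\la^{-n}\|R_V(\la)\|_\infty,\]
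and for a function $b\ge0$ define
\[\mathcal Ab(\la)=\int_1^\infty b(\tau)\frac{\la\tau^{n+1}}{(\la+\tau)^{n+3}}\,d\tau.\]
By scaling, $\mathcal Ab\ls b$ whenever
\begin{equation}\label{slow}
b(\tau)\le(2+\la^2/\tau^2)\,b(\la)\quad\text{for all }\tau,\la\ge1.
\end{equation}
Every rate satisfies \eqref{slow}. So does $\beta$, because $G_\tau=(1+(\la^2-\tau^2)G_\tau)G_\la$ and $G_\tau$ has norm $\tau^{-2}$ on $L^\infty$.

By \eqref{Gflat} and \eqref{Kinv},
\[G_{2\la}V(x)=-C_n\int_0^\infty L_\tau V(x)\frac{\la\tau\,d\tau}{(\la^2+\tau^2)^{(n+3)/2}}+O(\la^{-1}).\]
Fubini's theorem applies because $|K_\tau(d)|\ls(1+\tau)^nW_n(d)$, by \eqref{Kint} and \eqref{T3}. The same bound shows that $\tau\le1$ contributes $O(\la^{-1})$. Since $\beta(\la)\ls\beta(2\la)$ by \eqref{slow}, we obtain
\begin{equation}\label{inv}
\beta\ls\la^{-1}+\mathcal Ab_L.
\end{equation}
On the other hand, \eqref{theta} gives
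\begin{equation}\label{bb}
|b_L-b_R|\le\theta\beta+C_\theta\la^{-1}.
\end{equation}

Note that $\la^{-1}\ls\gamma$. If $b_L=O(\gamma)$, then $\beta=O(\gamma)$ by \eqref{inv}, and $b_R=O(\gamma)$ by \eqref{bb}. If $b_R=O(\gamma)$, then \eqref{inv} and \eqref{bb} give
\[\beta\le C\theta\beta+C'_\theta\gamma,\]
with $C$ independent of $\theta$. Taking $\theta=1/(2C)$, we get $\beta=O(\gamma)$, and then $b_L=O(\gamma)$ by \eqref{bb}.\qed

\medskip\noindent\textbf{3. Proof of Theorem \ref{thm3}.}
Let $V\in\Mo_\eta$. We decompose $M$ into the shells $\la d\approx2^j$. By \eqref{Gup} and Lemma \ref{bessel},
\begin{equation}\label{morrey}
\kappa(\la)+\la^{-n}\|L_\la V\|_\infty\ls\la^{-\eta}\Bigl(\sum_{j\le0}W_n(2^j)2^{j(n-2+\eta)}+\sum_{j>0}2^{j(\eta-2)}\Bigr)\ls\la^{-\eta},
\end{equation}
with a constant proportional to the Morrey norm of $V$. So $V\in\K(M)$, and Theorem \ref{thm1} gives \eqref{eta}.

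Conversely, \eqref{eta} implies $\beta(\la)\ls\la^{-\eta}$ by Theorem \ref{thm2}. We have $|V|=V+2V_-=2V_+-V$, and \eqref{morrey} applies to one of $V_\pm$. Hence $\kappa(\la)\ls\la^{-\eta}$, and \eqref{Glow} gives
\[\int_{B(x,1/\la)}|V|\,dy\ls\la^{2-n}\kappa(\la)\ls\la^{-(n-2+\eta)},\qquad\la\ge1.\]
Thus $V\in\Mo_\eta$.\qed

\section{Proof of Theorem \ref{thm4}}

We return to the notation of Section 1. Since $R_0(0,x)=1/\mathrm{Vol}_g(M)$, the bound \eqref{compare} is trivial for bounded $\la$, so let $\la$ be large. If $\eps_0\ls\eps\le\frac14$, then \eqref{w1}, \eqref{mu} and \eqref{muout} give
\[\|f_{z_0}\|^2+\int|\sigma|^{-1}\|f_z\|^2d|\mu|\ls\eps^{-1},\qquad\int\|f_z\|^2d|\mu|\ls\log(1/\eps).\]
Inserting the operator norms from Lemma \ref{res} into \eqref{defLa} and \eqref{master}, we get
\begin{equation}\label{crude}
|\Lambda_\eps|\ls\beta\log(1/\eps),\qquad|\la^{-n}R_V(\la,x)-\Lambda_\eps|\ls\eps+\beta^2\eps^{-1}+\beta\kappa\log(1/\eps).
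\end{equation}
The choice $\eps=\eps_0+\beta$ proves \eqref{compare}.

Now let $V\in L^n(M)$ and $R_0(\la,x)=o(\la^{n-1})$, so that $\eps_0=o(\la^{-1})$. By \eqref{morrey} and Lemma \ref{lin},
\[\kappa+|\Lambda_{1/\la}|\le C\|V\|_{L^n}\la^{-1},\]
with $C$ independent of $V$. For bounded potentials the left side is $O(\la^{-2}\log\la)$, by \eqref{crude}. Since these are dense in $L^n$,
\[\kappa+|\Lambda_{1/\la}|=o(\la^{-1}).\]
Fix $0<\theta<1$ and take $\eps=\theta/\la$. For large $\la$ we have $\eps\ge\eps_0+\beta$, and \eqref{crude} gives
\[|\la^{-n}R_V(\la,x)-\Lambda_\eps|\le C\theta\la^{-1}+o(\la^{-1}),\]
with $C$ independent of $\theta$.

It remains to compare $\Lambda_\eps$ with $\Lambda_{1/\la}$. Their difference is given by \eqref{defLa} with $F_\eps$ replaced by $F_\eps-F_{1/\la}$, because the integral in \eqref{defLa} depends only on the difference quotients of $F_\eps$. By \eqref{Fbd}, the $j$-th derivative of $F_\eps-F_{1/\la}$ is $O(\ell^{-j}(1+\la\ell)^{-2})$. So the density of the corresponding measure $\mu$ gains the factor $(1+\la\ell)^{-2}$, and
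\[|\Lambda_\eps-\Lambda_{1/\la}|\ls\beta+\beta\int_0^3\ell^{-1}(1+\la\ell)^{-2}ds\ls\beta\log(2/\theta)=o(\la^{-1}).\]
Hence $\limsup_{\la\to\infty}\la^{1-n}|R_V(\la,x)|\le C\theta$, and we let $\theta\to0$.\qed

\section{Examples}

\begin{proof}[Proof of Corollary \ref{power}]
We have $V\in\Mo_\eta$, so \eqref{eta} holds and $\beta\le\kappa\ls\la^{-\eta}$. Hence the error in Theorem \ref{thm1} is $o(\la^{n-\eta})$, and so is $L_\la V_0$. In normal coordinates at $x_0$, Lemma \ref{bessel} and dominated convergence give
\[\la^{\eta-n}L_\la V(x_0)\to ZI,\qquad I=\int_{\R^n}K_1(|v|)|v|^{\eta-2}dv.\]
To compute $I$, we integrate \eqref{Kheat} with $t=1$ and $r=|v|$ against $|v|^{\eta-2}dv$. The result is
\[I\,\Gamma\bigl(\tfrac{n-\eta}2+1\bigr)=-(4\pi)^{-n/2}\frac{\Gamma(\frac{n+\eta}2-1)}{\Gamma(\frac n2)}\int_0^1\bigl(4\theta(1-\theta)\bigr)^{\frac\eta2-1}d\theta,\]
and the last integral equals $\sqrt\pi\,\Gamma(\frac\eta2)/(2\Gamma(\frac{\eta+1}2))$.
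\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
(a) Let $U_j=U\1_{\{j-1\le U<j\}}$ for $j\ge1$. For any measurable $\varsigma:M\to\{\pm1\}$, Lemma \ref{bessel} gives $\|L_\la(\varsigma U_j)\|_\infty\le Cj\la^{n-2}\log(2\la)$. This is at most $2^{-j}\la^{n-1}$ for $\la\ge\tau_j$, with $\tau_j$ independent of $\varsigma$. The functions $K_\la(d_g(x,\cdot))U_j$, for $x\in M$ and $1\le\la\le\tau_j$, form a compact subset of $L^1(M)$. Rademacher functions on $M$ tend to zero weak-$*$, and hence uniformly on this set. So there is a $\varsigma_j$ with $\|L_\la(\varsigma_jU_j)\|_\infty\le2^{-j}\la^{n-1}$ for all $\la\ge1$. By Theorem \ref{thm2}, $V=\sum_j\varsigma_jU_j$ satisfies \eqref{sharp}.

(b) Let $X$ be the Banach space of $V\in\K(M)$ with
\[\|V\|_X=\|V\|_\K+\sup_{\la\ge1}\la\|G_\la V\|_\infty<\infty.\]
Fix $x_0\in M$. If every $V\in X$ satisfied \eqref{sharp}, then Theorem \ref{thm2} and the uniform boundedness principle would give
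\begin{equation}\label{ubp}
|L_\tau V(x_0)|\le C\tau^{n-1}\|V\|_X,\qquad\tau\ge1.
\end{equation}
Let $r=d_g(x_0,\cdot)$ and let $\tau$ be large. Choose a smooth $\chi_\tau(r)\ge0$, supported in $[\tau^{-1},2\tau^{-2/3}]$ and equal to $1$ on $[2\tau^{-1},\tau^{-2/3}]$, with $|\chi_\tau^{(j)}|\ls r^{-j}$. Put
\[w_\tau=\tau^{-1}\chi_\tau(r)\cos\bigl(2\tau r-\tfrac{n-1}2\pi\bigr),\qquad V_\tau=\Delta_gw_\tau.\]
On the support of $\chi_\tau$,
\[V_\tau=-4\tau\chi_\tau(r)\cos\bigl(2\tau r-\tfrac{n-1}2\pi\bigr)+O(r^{-1}).\]
So $\|V_\tau\|_\K\ls\tau^{-1/3}\log\tau$. Since $|\nabla w_\tau|\ls1$, \eqref{Ggrad} gives $\|G_\la V_\tau\|_\infty\ls\la^{-1}$. Thus $\|V_\tau\|_X\ls1$, uniformly in $\tau$. But by \eqref{Kasy},
\[L_\tau V_\tau(x_0)=2\tau^{n-1}\int_M\frac{\chi_\tau(r)\cos^2(2\tau r-\frac{n-1}2\pi)}{(2\pi r)^n}\,dy+O(\tau^{n-1})\gs\tau^{n-1}\log\tau,\]
which contradicts \eqref{ubp}.

(c) Choose large $\tau_j$ with $\gamma(\tau_j)\le4^{-j}$. Let $r_j=\tau_j^{-2}$ and $V_j=r_j^{-n}W_n(r_j)^{-1}\1_{B(x_0,r_j)}$. Then $\|V_j\|_\K\ls1$ uniformly in $j$, so $V=\sum_j2^{-j}V_j\in\K(M)$. By \eqref{Glow}, $\beta(\tau_j)\ge2^{-j}G_{\tau_j}V_j(x_0)\gs2^{-j}$. Hence $\beta\ne O(\gamma)$, and Theorem \ref{thm2}(ii) gives the claim.
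\end{proof}

\section{Appendix: Proof of Lemma \ref{had} and Lemma \ref{bessel}}

\begin{proof}[Proof of Lemma \ref{had}]
We use the Hadamard parametrix; see \cite[Section 17.4]{hbook} or \cite[Chapters 2 and 3]{sogge}. Let $\chi_+^a(s)=s_+^a/\Gamma(a+1)$, and let $\mathcal E_\nu$ be the forward distributions given for $t>0$ by
\[\mathcal E_\nu(t,r)=2^{-2\nu-1}\pi^{\frac{1-n}2}\chi_+^{\nu-\frac{n-1}2}(t^2-r^2).\]
If $N$ is large enough, then for $|t|<4\delta_0$
\[\1_{\{t\ge0\}}\frac{\sin tP^0}{P^0}(x,y)=\sum_{\nu=0}^NU_\nu(x,y)\mathcal E_\nu(t,d)+\mathcal R(t,x,y).\]
Here the $U_\nu$ are smooth and real, $U_0(x,x)=1$, and $\mathcal R$ is $C^2$ and vanishes for $t\le0$. So $\mathcal R$ contributes $O(|\zeta|^{-2})$ to $T_\zeta(x,y)$. The Fourier--Laplace transform of $\mathcal E_\nu$ in $t$ is the Euclidean kernel of $\nu!(-\Delta-\zeta^2)^{-\nu-1}$, namely
\[\Phi^\nu_\zeta(r)=\frac i4\,2^{-\nu}(2\pi)^{-\alpha}(\zeta/r)^{\alpha-\nu}H^{(1)}_{\alpha-\nu}(\zeta r),\qquad\Phi^0_\zeta=\Phi_\zeta.\]
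The usual bounds for Hankel functions at $0$ and $\infty$, and the fact that $s^{-a}J_a(s)$ is entire, give
\begin{equation}\label{hankel}
\begin{aligned}
|\Phi^\nu_\zeta(r)|&\ls|\zeta|^{n-2-2\nu}(1+|\zeta|r)^\nu\,\Psi(|\zeta|r),\\
|\im\Phi^\nu_\tau(r)|&\ls\tau^{n-2-2\nu}(1+\tau r)^{\nu-\frac{n-1}2},\qquad\tau>0.
\end{aligned}
\end{equation}
Since $\im(\Phi^2)=2\re\Phi\,\im\Phi$, we get $\tau|\im(\Phi_\tau(d)^2)|\ls\tau^{2n-3}W_n(\tau d)$, which implies \eqref{T3}. For \eqref{T1} and \eqref{T2} there are three cases.

Suppose $|\zeta|,\tau\ge1$ and $d\ge\delta_0$. Then $\rho(t)\mathcal E_\nu(t,d)$ is $\chi_+^a(t-d)$, with $a=\nu-\frac{n-1}2$, times a function in a bounded subset of $C_0^\infty((0,\infty))$. Its Fourier--Laplace transform is $O(|\zeta|^{-a-1})$. So $|T_\zeta(x,y)|\ls|\zeta|^{(n-3)/2}$. The same bound holds for $\Phi_\zeta(d)$, and \eqref{T1} and \eqref{T2} follow.

Suppose $|\zeta|,\tau\ge1$ and $d\le\delta_0$. Then $(1-\rho(t))\mathcal E_\nu(t,d)$ is a smooth symbol in $t$, uniformly in $d$, so its Fourier--Laplace transform is $O(|\zeta|^{-2})$. Thus $T_\zeta(x,y)=\sum_\nu U_\nu\Phi^\nu_\zeta(d)+O(|\zeta|^{-2})$. Since $U_0=1+O(d)$, \eqref{hankel} gives
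\begin{align*}
|T_\zeta(x,y)-\Phi_\zeta(d)|&\ls(d+|\zeta|^{-1})|\zeta|^{n-2}\Psi(|\zeta|d),\\
|\im(T_\tau(x,y)-\Phi_\tau(d))|&\ls(d+\tau^{-1})\tau^{n-2}(1+\tau d)^{-\frac{n-1}2}.
\end{align*}
This proves \eqref{T1}. It also proves \eqref{T2}, because
\[\bigl|\im\bigl(T_\tau(x,y)^2-\Phi_\tau(d)^2\bigr)\bigr|\ls\tau^{2n-5}\Psi(\tau d)(1+\tau d)^{-\frac{n-3}2}\ls\tau^{n-3}W_n(d).\]

Suppose finally $0<\tau\le1$. By \eqref{Tid}, $T_\tau(a)$ is a symbol of order $-2$ in $a$, uniformly in $\tau$. So $T_\tau(P^0)$ is a pseudodifferential operator of order $-2$ \cite[Theorem 4.3.1]{fio}, and $|T_\tau(x,y)|\ls W_n(d)$. Also $\im T_\tau(a)$ is uniformly a Schwartz function, so $|\im T_\tau(x,y)|\ls1$. Together with \eqref{T3}, this gives \eqref{T2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bessel}]
The scaling and the bound for $s\le1$ can be read off from \eqref{defK}. For \eqref{Kasy} we use $J_\nu Y_\nu=\frac12\im\bigl((H^{(1)}_\nu)^2\bigr)$ and
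\[H^{(1)}_\nu(s)^2=\frac2{\pi s}e^{i(2s-\nu\pi-\frac\pi2)}\Bigl(1+i\frac{4\nu^2-1}{4s}+O(s^{-2})\Bigr).\]
The leading terms for $\nu=\alpha$ and $\nu=\alpha+1$ cancel, leaving
\[(J_\alpha Y_\alpha+J_{\alpha+1}Y_{\alpha+1})(s)=-\frac{n-1}{\pi s^2}\cos\bigl(2s-\tfrac{n-1}2\pi\bigr)+O(s^{-3}).\]
Next, $\im(\Phi_\tau(r)^2)=-\frac18(\tau/2\pi r)^{n-2}(J_\alpha Y_\alpha)(\tau r)$, and the recurrence relations give
\[\frac d{ds}\Bigl(s^n(J_\alpha Y_\alpha+J_{\alpha+1}Y_{\alpha+1})\Bigr)=2(n-1)s^{n-1}J_\alpha Y_\alpha.\]
This proves \eqref{Kint}.

Fix $r>0$. The function $w\mapsto\Phi_{\sqrt w}(r)^2$, with $\im\sqrt w>0$, is holomorphic on $\mathbb C\setminus[0,\infty)$. It is $O(\log^2|w|)$ near $0$ and $O(|w|^Ce^{-2r\im\sqrt w})$ at infinity. For $\re w<0$ it equals $\int_0^\infty e^{tw}\int_0^tp_s(r)p_{t-s}(r)\,ds\,dt$. We invert the Laplace transform and fold the contour onto $[0,\infty)$. By \eqref{Kint},
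\[\int_0^tp_s(r)p_{t-s}(r)\,ds=\frac2\pi\int_0^\infty e^{-t\tau^2}\im\bigl(\Phi_\tau(r)^2\bigr)\tau\,d\tau=-\int_0^\infty2t\tau e^{-t\tau^2}K_\tau(r)\,d\tau.\]
Since $p_sp_{t-s}=(4\pi t)^{-n/2}p_{s(t-s)/t}$, this is \eqref{Kheat}.

Finally, multiply \eqref{Kheat} by $t^{(n+1)/2}e^{-t\la^2}$ and integrate in $t$. The left side becomes $2\Gamma(\frac{n+3}2)\int_0^\infty K_\tau(r)\tau(\la^2+\tau^2)^{-(n+3)/2}d\tau$. The right side becomes a radial function on $\R^n$ whose Fourier transform is $-(4\pi)^{-n/2}\Gamma(\frac32)$ times
\[\int_0^1\bigl(\la^2+\theta(1-\theta)|\xi|^2\bigr)^{-3/2}d\theta=\frac4{\la(4\la^2+|\xi|^2)}.\]
This proves \eqref{Kinv}. It is the analogue of a familiar fact in one dimension, that the linear term of the diagonal Green function is a multiple of $(-\partial^2+4\la^2)^{-1}V$; see e.g.\ \cite{kv}.
\end{proof}

\end{document}
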